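\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\lo}{\mathfrak o}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bt}{\mathbf t}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\defn}{\textbf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
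\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Subrepresentation zeta functions of rigid quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary finite quiver, we show that the subrepresentation zeta function of a rigid integral representation is strongly uniform: one rational function gives its Euler factor at every prime of every number ring. This answers a question of Lee, Maglione and Voll. We determine the rational function explicitly, by proving that the subrepresentations of a given elementary divisor type are equidistributed over a quiver flag variety and by computing the cohomology of that variety. As applications, we obtain the asymptotic number of subrepresentations, and we verify Rossmann's degree and coincidence conjectures in this setting.

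The method applies to any prehomogeneous representation of a product of general linear groups with connected generic stabilizer. In particular, the subgroup zeta functions of the class-two nilpotent quotients of surface groups are uniform in every genus, with no exceptional primes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout this paper, $Q=(Q_0,Q_1)$ is a finite quiver; loops, cycles and multiple arrows are allowed. A \defn{representation} $\Lambda$ of $Q$ over a commutative ring consists of finitely generated projective modules $\Lambda_i$, $i\in Q_0$, and a linear map $\Lambda_i\to\Lambda_j$ for each arrow $i\to j$. Over the ring of integers $\cO$ of a number field, our object of study is the \defn{subrepresentation zeta function}
\[
 \zeta_\Lambda(\mathbf s)=\sum_{L\le\Lambda}\ \prod_{i\in Q_0}|\Lambda_i:L_i|^{-s_i},
\]
where $L$ runs over the subrepresentations of finite index. It is an Euler product over the completions of $\cO$. For a representation over a compact discrete valuation ring (cDVR) with residue field $\Fq$, we write the local factor in the variables $t_i=q^{-s_i}$, as
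\[
 Z_\Lambda(\bt)=\sum_{L\le\Lambda}\ \prod_{i\in Q_0}t_i^{\len(\Lambda_i/L_i)}.
\]

These series were introduced by Lee and Voll \cite{LV}. They belong to the theory of zeta functions of groups, rings and modules, where a central problem since \cite{GSS} has been the dependence of the Euler factors on the prime. The best possible behavior is \defn{strong uniformity}: a single rational function of $q$ and $\bt$ gives every factor, over every number ring. In general it fails. The factors can involve point counts of elliptic curves \cite{dS}, and non-uniformity already occurs for the Kronecker quiver \cite[Proposition~3.13]{LV}.

The state of the art on the positive side is due to Lee, Maglione and Voll \cite[Theorems A and B]{LMV}. They prove strong uniformity when the underlying graph of $Q$ is a forest, every $\Lambda_i$ is $\cO^n$, and every arrow is the identity. These representations are \defn{rigid}, meaning that $\Ext^1_Q(\Lambda,\Lambda)=0$, and \cite[Remark~1.4]{LMV} asks whether all rigid representations have strongly uniform zeta functions. Two standard tools do not decide this. Resolution of singularities \cite{dSG} discards finitely many primes and gives no control over the varieties whose points are counted. The towers of Grassmannian bundles used in \cite{LMV} do not exist for a general rigid representation (Example~\ref{ex:delpezzo}).

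Our main result is that the answer is yes.

\begin{theorem}\label{thm:uniform}
For each $d\in\N^{Q_0}$ there is a rational function $W_{Q,d}(Y,\bt)\in\Q(Y,\bt)$ such that
\[ Z_\Lambda(\bt)=W_{Q,d}(q,\bt) \]
for every cDVR $\lo$ with residue field $\Fq$, of any characteristic, and every rigid representation $\Lambda$ over $\lo$ with rank vector $d$. Consequently, a rigid representation with rank vector $d$ over a number ring $\cO$ satisfies
\[ \zeta_\Lambda(\mathbf s)=\prod_{\fp}W_{Q,d}\bigl(q_\fp,(q_\fp^{-s_i})_{i\in Q_0}\bigr),\qquad q_\fp=|\cO/\fp|, \]
where the product is over all nonzero primes of $\cO$.
\end{theorem}

Rigid representations are plentiful. For an acyclic quiver, tame or wild, every real Schur root is the rank vector of a rigid representation over $\Z$ \cite{CB}.

The rational function can be written down. Let $\langle u,v\rangle=\sum_iu_iv_i-\sum_{i\to j}u_iv_j$ be the Euler form. By a \defn{chain} we mean a possibly empty subset of $\{v\in\N^{Q_0}:0\ne v\le d\}$ that is totally ordered componentwise.

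\begin{theorem}\label{thm:formula}
In Theorem~\ref{thm:uniform} one can take
\begin{equation}\label{eq:main}
 W_{Q,d}(Y,\bt)=\sum_{C}\Phi_C(Y^{-1})\prod_{v\in C}\frac{Y^{\langle d-v,v\rangle}\bt^v}{1-Y^{\langle d-v,v\rangle}\bt^v},
\end{equation}
where $C$ runs over the chains and $\Phi_C\in\N[Y]$ is the explicit polynomial defined in \eqref{eq:Phi} and \S\ref{sub:quiver}. For $\Lambda$ rigid over $\lo$, the value $\Phi_C(q)$ is the number of flags of subrepresentations of $\Lambda\otimes\Fq$ with dimension vectors $d-v$, $v\in C$. Each coefficient of $Z_\Lambda(\bt)$ is given by a polynomial in $q$ with nonnegative integer coefficients.
\end{theorem}

For the forest representations above, this recovers \cite[Theorem B]{LMV}. Formula \eqref{eq:main} has no cancellation, so the growth of the number of subrepresentations can be read off from it. Write $|v|=\sum_iv_i$, and let $\mathcal S$ be the set of $v$ with $\Phi_{\{v\}}\neq0$. If $\Lambda$ is rigid over $\cO$, these are the dimension vectors of the nonzero quotients of $\Lambda\otimes_\cO\C$.

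\begin{corollary}\label{cor:growth}
Let $\Lambda\ne0$ be rigid over a number ring. Put
\[ \alpha=\max_{v\in\mathcal S}\frac{\langle d-v,v\rangle+1}{|v|}, \]
and let $b$ be the number of $v$ attaining the maximum. The number of subrepresentations of total index at most $N$ is asymptotic to $cN^\alpha(\log N)^{b-1}$ for some $c>0$.
\end{corollary}

The \defn{topological} and \defn{reduced} zeta functions \cite{Ros,Ev} are two limits as $q\to1$. Following \cite[\S1.3]{LMV}, they are
\[
 Z^{\mathrm{top}}(s)=\lim_{Y\to1}(1-Y^{-1})^{|d|}\,W_{Q,d}(Y,Y^{-s},\dots,Y^{-s}),\qquad Z^{\mathrm{red}}(t)=W_{Q,d}(1,t,\dots,t).
\]
The next statement confirms Rossmann's degree and coincidence conjectures for all rigid representations. It extends \cite[Theorems C and E]{LMV}.

\begin{corollary}\label{cor:top}
Let $\Lambda$ be rigid over a number ring. Then $Z^{\mathrm{top}}(s)$ has degree $-|d|$, and
\[
 \lim_{s\to\infty}s^{|d|}Z^{\mathrm{top}}(s)=\lim_{t\to1}(1-t)^{|d|}Z^{\mathrm{red}}(t)=\frac1{|d|!}\sum_{\#C=|d|}\Phi_C(1)>0.
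\]
\end{corollary}

\subsection{Beyond quivers}
The proof uses only two features of a rigid representation: its orbit is open, and its automorphism group is connected. We therefore work with any algebraic representation $V$ of $G=\prod_i\GL_{d_i}$ over $\Z$. In \S\ref{sec:def} we define rigidity for a vector $x\in V\otimes\lo$, together with a series $Z_x(\bt)$ counting the tuples of sublattices on which $x$ remains integral. The relevant hypothesis is that $V$ is prehomogeneous \cite{SK} with connected generic stabilizer:
\begin{equation}\label{eq:hyp}
 \text{$G(\C)$ has a dense orbit on $V\otimes\C$, whose points have connected stabilizers.}\tag{$*$}
\end{equation}

\begin{theorem}\label{thm:pv}
Assume \eqref{eq:hyp}. The series $W_{G,V}(Y,\bt)$ defined in \eqref{eq:W} is a rational function, and $Z_x(\bt)=W_{G,V}(q,\bt)$ for every cDVR $\lo$ with residue field $\Fq$ and every rigid $x\in V\otimes\lo$.
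\end{theorem}

This applies to subgroup growth. Let $\Gamma$ be a group with a central subgroup $\Z^m$ and quotient $\Z^n$, and let $\beta\in\Hom(\bigwedge^2\Z^n,\Z^m)$ be its commutator map. Let $\zeta_{\Gamma,p}(s)=\sum|\Gamma:H|^{-s}$, summed over all subgroups $H$ of $p$-power index.

\begin{theorem}\label{thm:groups}
Suppose that the orbit of $\beta$ under $\GL_n(\C)\times\GL_m(\C)$ is dense and that its stabilizer is connected. Then there is $W\in\Q(Y,T)$, depending only on $n$ and $m$, with $\zeta_{\Gamma,p}(s)=W(p,p^{-s})$ for all but finitely many primes $p$.

If $\Gamma$ is the maximal class-two nilpotent quotient of the fundamental group of a closed orientable surface of genus $g\ge2$, then the hypothesis holds and the identity is valid for all primes.
\end{theorem}

The theorem also covers the free class-two nilpotent groups, whose local subgroup zeta functions were determined by Siconolfi, Vantomme and Voll \cite{SVV}.

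\section{Definitions and notation}\label{sec:def}

We write $\N=\{0,1,\dots\}$. A cDVR $\lo$ has uniformizer $\pi$, fraction field $K$ and residue field $k=\Fq$. A bar over a vector or a matrix denotes reduction modulo $\pi$, and a ring used as a subscript denotes base change.

\subsection{Stable lattices}
Let $G=\prod_{i\in I}\GL_{d_i}$ over $\Z$, with Lie algebra $\fg=\prod_i\Mat_{d_i}$. Let $V$ be an algebraic representation of $G$ on a free $\Z$-module of finite rank. We fix a basis of weight vectors for the diagonal torus. Sums and products over the weights of $V$ are taken with multiplicity. For a ring $A$, a vector $x\in V_A$ is \defn{rigid} if the map
\begin{equation}\label{eq:tangent}
 \fg_A\to V_A,\qquad \xi\mapsto\xi\cdot x
\end{equation}
is surjective. Rigidity is preserved by base change and by $G(A)$.

Put $L^0=(\lo^{d_i})_{i\in I}$. Every tuple $L=(L_i)$ of lattices $L_i\subset K^{d_i}$ is $gL^0$ for some $g\in G(K)$, which is unique modulo $G(\lo)$. We call $L$ \defn{$x$-stable} if $x\in gV_\lo$. For $x\in V_\lo$, define
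\[
 Z_x(\bt)=\sum_{\substack{L\subseteq L^0\\ x\text{-stable}}}\ \prod_it_i^{\len(L^0_i/L_i)}.
\]

\subsection{Types}
A \defn{type} is a tuple $\lambda=(\lambda_{i,a})$ of integers with $\lambda_{i,1}\ge\dots\ge\lambda_{i,d_i}\ge0$ for each $i$. We view it as a cocharacter of the diagonal torus, write $\mu(\lambda)\in\Z$ for its pairing with a weight $\mu$, and put $\bt^\lambda=\prod_{i,a}t_i^{\lambda_{i,a}}$. By the elementary divisor theorem, every $L\subseteq L^0$ equals $g\pi^\lambda L^0$ for some $g\in G(\lo)$ and a unique type $\lambda$. Set
\[
 c_V(\lambda)=\#\{\mu:\mu(\lambda)>0\},\qquad n_V(\lambda)=\sum_\mu\max\{\mu(\lambda),0\},
\]
where $\mu$ runs over the weights of $V$. Define $c_\fg$ and $n_\fg$ in the same way from the adjoint representation, and put
\[ D(\lambda)=c_\fg(\lambda)-c_V(\lambda),\qquad E(\lambda)=n_\fg(\lambda)-n_V(\lambda). \]

Let $R$ be the quotient of $\Q[z_{i,a}]$ by the ideal generated by the $\prod_iS_{d_i}$-invariant polynomials without constant term, graded by $\deg z_{i,a}=1$. Let $R_\lambda=\bigoplus_jR_\lambda^j$ be the subring fixed by the permutations that fix $\lambda$. We regard weights as linear forms in the $z_{i,a}$, and define
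\begin{equation}\label{eq:Phi}
 e_\lambda=\prod_{\mu(\lambda)>0}\mu\ \in R_\lambda,\qquad \Phi_\lambda(Y)=\sum_{j\ge0}\dim_\Q\bigl(e_\lambda R^j_\lambda\bigr)\,Y^j,
\end{equation}
where the product is over the weights of $V$. The series in Theorem~\ref{thm:pv} is
\begin{equation}\label{eq:W}
 W_{G,V}(Y,\bt)=\sum_\lambda\Phi_\lambda(Y^{-1})\,Y^{E(\lambda)}\,\bt^\lambda .
\end{equation}

\subsection{The quiver case}\label{sub:quiver}
Take $I=Q_0$ and $V=\bigoplus_{i\to j}\Hom(\Z^{d_i},\Z^{d_j})$. Each arrow $i\to j$ contributes the weights $z_{j,b}-z_{i,a}$. The \defn{columns} of a type $\lambda$ are the vectors
\[ v_r=\bigl(\#\{a:\lambda_{i,a}\ge r\}\bigr)_{i\in Q_0},\qquad r\ge1. \]
They satisfy $d\ge v_1\ge v_2\ge\cdots$, so the distinct nonzero columns form a chain $C(\lambda)$. This chain determines the signs of all differences $\lambda_{j,b}-\lambda_{i,a}$, and hence it determines $\Phi_\lambda$. We set $\Phi_C=\Phi_\lambda$ for any $\lambda$ with $C(\lambda)=C$.

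\section{Main ingredients}

We count stable lattices by passing to their initial flags. Let $P_\lambda\subseteq G$ be the parabolic subgroup in which the $(a,b)$ entry of the $i$-th factor vanishes whenever $\lambda_{i,a}>\lambda_{i,b}$. The submodule $U_\lambda\subseteq V$ spanned by the weight vectors with $\mu(\lambda)\le0$ is stable under $P_\lambda$. Note that $\dim G/P_\lambda=c_\fg(\lambda)$ and that $V/U_\lambda$ has rank $c_V(\lambda)$. For a vector $x$ over a field, the associated \defn{Hessenberg variety} is the closed subscheme
\[ X_\lambda(x)=\{gP_\lambda\in G/P_\lambda:\ g^{-1}x\in U_\lambda\}; \]
see \cite{DLP,GKM}. In the quiver case it is a variety of flags of subrepresentations.

The stabilizer $K_\lambda$ of $\pi^\lambda L^0$ in $G(\lo)$ consists of the elements whose $(a,b)$ entry in the $i$-th factor has valuation at least $\lambda_{i,a}-\lambda_{i,b}$. Its image in $G(k)$ is $P_\lambda(k)$. Hence $L=g\pi^\lambda L^0$ has a well-defined \defn{initial flag}
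\[ \init(L)=\bar gP_\lambda\in(G/P_\lambda)(k). \]
Concretely, it consists of the reductions modulo $\pi$ of the lattices $\pi^{-r}L\cap L^0$, $r\ge0$.

Call $\bar x\in V_k$ \defn{transverse} if $\fg_k\cdot y+U_{\lambda,k}=V_k$ for every type $\lambda$ and every $y\in G(k)\bar x\cap U_{\lambda,k}$. Rigid vectors are transverse.

\begin{theorem}\label{thm:fiber}
Let $x\in V_\lo$ have transverse reduction. Then $\init$ maps the $x$-stable lattice tuples of type $\lambda$ onto $X_\lambda(\bar x)(k)$, and every fiber has exactly $q^{E(\lambda)-D(\lambda)}$ elements.
\end{theorem}

It remains to count the points of the base.

\begin{theorem}\label{thm:base}
Assume \eqref{eq:hyp}, and let $\bar x\in V_{\Fq}$ be rigid. Then $X_\lambda(\bar x)$ is smooth and projective, and
\[ \#X_\lambda(\bar x)(\Fq)=\Phi_\lambda(q). \]
Moreover, $\Phi_\lambda(Y)=Y^{D(\lambda)}\Phi_\lambda(Y^{-1})$, and $\Phi_\lambda(0)=1$ unless $\Phi_\lambda=0$.
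\end{theorem}

We indicate the arguments and their precedents. Once the initial flag is fixed, stability is a system of equations that can be solved one power of $\pi$ at a time. Each step is an inhomogeneous linear equation whose linear part is induced by \eqref{eq:tangent}. For quivers the obstruction therefore lies in a quotient of $\Ext^1$, and it vanishes. Goresky, Kottwitz and MacPherson \cite{GKM} use this method to fiber affine Springer fibers over Hessenberg varieties, and in equal characteristic Theorem~\ref{thm:fiber} is essentially an instance of their construction. Degree-by-degree lifting of initial flags, with the obstructions removed by an $\Ext^1$-vanishing theorem, is also the technique of Huang, Jiang and Oblomkov \cite[\S6]{HJO} for submodules over $k[\![T^a,T^b]\!]$. A related fibration for locally free flags in rigid modules appears in \cite{GLS}. We argue with congruence subgroups, so that no coefficient field is needed and ramified rings of mixed characteristic are included.

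For quiver Grassmannians of rigid representations, the existence of counting polynomials is known \cite{Nak,Qin,CEFR}; see \cite{Mak} for flag versions. We deduce Theorem~\ref{thm:base} from Deligne's invariant cycle theorem, which treats all $(G,V)$ at once and yields formula \eqref{eq:Phi}. For Hessenberg varieties in the adjoint representation, invariant cycles were used in \cite{BC}, and a description of cohomology rings similar to \eqref{eq:Phi} was found in \cite{AHMMS}.

\section{Lifting initial flags and proof of Theorem~\ref{thm:fiber}}

Fix a type $\lambda$ and omit it from $c_V,n_V,c_\fg,n_\fg$. Let $V^+$ be the span of the weight vectors with $\mu(\lambda)>0$, and let $\pr\colon V\to V^+$ be the projection with kernel $U_\lambda$. For $m\ge1$, let $G^m=1+\pi^m\fg_\lo$ be the $m$-th congruence subgroup of $G(\lo)$. It acts trivially on $V_\lo/\pi^mV_\lo$.

\begin{lemma}\label{lem:lift}
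Let $y\in V_\lo$ satisfy $\bar y\in U_{\lambda,k}$ and $\fg_k\cdot\bar y+U_{\lambda,k}=V_k$. For each $m\ge1$, every fiber of
\[ f_m\colon G^1/G^m\to\pi V^+_\lo/\pi^mV^+_\lo,\qquad h\mapsto\pr(hy) \]
has $q^{(m-1)(\dim\fg-c_V)}$ elements.
\end{lemma}

\begin{proof}
The map is defined because $hy\equiv y\pmod\pi$ and $\pr(\bar y)=0$. For $m=1$, its source and target are single points. Assume the claim for $m$, and let $w\in\pi V^+_\lo$. A solution of $f_{m+1}=w$ reduces to a solution of $f_m=w$. So it suffices to show that each of the latter has $q^{\dim\fg-c_V}$ lifts solving $f_{m+1}=w$.

Let $h\in G^1$ satisfy $w-\pr(hy)=\pi^m\rho$ with $\rho\in V^+_\lo$. The lifts of $hG^m$ to $G^1/G^{m+1}$ are the classes of $(1+\pi^m\xi)h$, and they are parametrized by $\bar\xi\in\fg_k$. Since $m\ge1$, there is an $\lo$-algebra homomorphism $\lo[\varepsilon]/(\varepsilon^2)\to\lo/\pi^{m+1}$ sending $\varepsilon$ to $\pi^m$. By the definition of the action of $\fg$, we get
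\[ (1+\pi^m\xi)hy\equiv hy+\pi^m\,\xi\cdot hy\equiv hy+\pi^m\,\xi\cdot y\pmod{\pi^{m+1}}. \]
Thus the lift is a solution if and only if $\pr(\bar\xi\cdot\bar y)=\bar\rho$ in $V^+_k$. By hypothesis, the left-hand side is a surjective linear function of $\bar\xi$. The equation therefore has $q^{\dim\fg-c_V}$ solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Every point of $(G/P_\lambda)(k)$ is $\bar gP_\lambda$ for some $g\in G(\lo)$. Fix $g$, and put $y=g^{-1}x$. The preimage of $P_\lambda(k)$ in $G(\lo)$ is $G^1K_\lambda$. Hence the lattice tuples of type $\lambda$ with initial flag $\bar gP_\lambda$ are
\[ L_h=gh^{-1}\pi^\lambda L^0,\qquad h\in G^1, \]
and they correspond bijectively to the cosets of $G^1\cap K_\lambda$ in $G^1$.

Choose $m$ so large that $G^m\subseteq K_\lambda$ and $\pi^mV_\lo^+\subseteq\pi^\lambda V_\lo^+$. The off-diagonal entries of an element of $G^1$ are already divisible by $\pi$. Counting matrix entries modulo $\pi^m$ gives
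\begin{equation}\label{eq:index}
 |G^1:G^1\cap K_\lambda|=\prod_i\prod_{\lambda_{i,a}>\lambda_{i,b}}q^{\lambda_{i,a}-\lambda_{i,b}-1}=q^{n_\fg-c_\fg}.
\end{equation}

The tuple $L_h$ is $x$-stable if and only if $hy\in\pi^\lambda V_\lo$. The element $\pi^\lambda$ multiplies a vector of weight $\mu$ by $\pi^{\mu(\lambda)}$, and $hy$ is integral. So the coordinates with $\mu(\lambda)\le0$ impose no condition, and stability is equivalent to
\begin{equation}\label{eq:cond}
 \pr(hy)\in\pi^\lambda V^+_\lo .
\end{equation}
The module $\pi^\lambda V^+_\lo$ is contained in $\pi V_\lo^+$, with index $q^{n_V-c_V}$.

If $\bar gP_\lambda\notin X_\lambda(\bar x)$, then $\pr(\bar y)\ne0$, and \eqref{eq:cond} has no solution. Otherwise Lemma~\ref{lem:lift} applies, by transversality. It shows that the solutions of \eqref{eq:cond} make up a proportion $q^{-(n_V-c_V)}$ of $G^1/G^m$. Each $L_h$ comes from the same number of elements of $G^1/G^m$. By \eqref{eq:index}, the number of stable $L_h$ is therefore $q^{n_\fg-c_\fg-n_V+c_V}=q^{E(\lambda)-D(\lambda)}$.
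\end{proof}

\section{Cohomology of Hessenberg varieties and proof of Theorem~\ref{thm:base}}

Fix $\lambda$, write $P=P_\lambda$ and $U=U_\lambda$, and assume \eqref{eq:hyp}.

\subsection{The universal family}
Regard $V$ as an affine space over $\Z$. Rigidity is a maximal rank condition, so it defines a $G$-stable open subscheme $V^\rig\subseteq V$. A complex vector is rigid exactly when its orbit is open. Hence $V^\rig(\C)$ is the dense orbit. In particular $V^\rig$ is nonempty, so it is an integral scheme. Put
\[ \cY=\{(gP,x)\in G/P\times V:\ g^{-1}x\in U\}\simeq G\times^PU . \]
This is a vector bundle over $G/P$. The second projection $\varphi\colon\cY\to V$ is projective, and its fibers are the $X_\lambda(x)$.

\begin{lemma}\label{lem:smooth}
Over $V^\rig$, the morphism $\varphi$ is smooth of relative dimension $D(\lambda)$, with possibly empty fibers.
\end{lemma}

\begin{proof}
The action map $G\times(U\cap V^\rig)\to V^\rig$ is a morphism of smooth $\Z$-schemes. By rigidity, its differential is surjective at every geometric point, already on the directions tangent to $G$. So it is smooth. It is the composite of $\varphi$ with the $P$-torsor $G\times(U\cap V^\rig)\to\varphi^{-1}(V^\rig)$, and hence $\varphi$ is smooth over $V^\rig$. The relative dimension is $\dim G/P+\dim U-\dim V=D(\lambda)$.
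\end{proof}

\subsection{The complex fiber}
We use the following form of the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del}. Let $f\colon M\to B$ be a smooth projective morphism of smooth complex varieties, with $B$ connected, and let $\overline M$ be a smooth compactification of $M$. Then every monodromy-invariant class in the rational cohomology of a fiber of $f$ is the restriction of a class on $\overline M$.

\begin{lemma}\label{lem:complex}
Let $x\in V^\rig(\C)$, let $X=X_\lambda(x)$, and let $\iota\colon X\to(G/P)_\C$ be the inclusion.
\begin{enumerate}
\item The map $\iota^*\colon H^*((G/P)_\C,\Q)\to H^*(X,\Q)$ is surjective.
\item The odd cohomology of $X$ vanishes, and $\sum_j\dim H^{2j}(X,\Q)\,Y^j=\Phi_\lambda(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\C$.

(a) We may assume $X\ne\varnothing$. Let $B=V^\rig\simeq G/G_x$, where $G_x$ is the stabilizer of $x$, and let $M=\varphi^{-1}(B)$. The map $M\to B$ is smooth and projective by Lemma~\ref{lem:smooth}. Its pullback along the orbit map $G\to B$ is the trivial family $G\times X$, because $X_\lambda(hx)=hX$. Since $G_x$ is connected, $\pi_1(G)\to\pi_1(B)$ is surjective. Therefore the monodromy acts trivially on $H^*(X,\Q)$.

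Let $\overline M$ be the projective completion of the vector bundle $\cY\to G/P$. It is smooth, projective and irreducible, and it contains $M$ as a nonempty open subset. By the invariant cycle theorem, $H^*(\overline M,\Q)\to H^*(X,\Q)$ is surjective. This map factors through $H^*(\cY,\Q)\simeq H^*(G/P,\Q)$, and the composite $X\to\cY\to G/P$ is $\iota$. This proves (a).

(b) By Borel's presentation, $H^{2j}(G/P,\Q)\simeq R^j_\lambda$, and $G/P$ has no odd cohomology. The variety $X$ is the zero scheme of the section defined by $x$ of the bundle $G\times^P(V/U)$. By Lemma~\ref{lem:smooth}, it is empty or smooth of the expected codimension. Its class is therefore the top Chern class of this bundle, which is $\pm e_\lambda$. The projection formula gives $\iota_*\iota^*a=\pm e_\lambda a$.

Under Poincar\'e duality, $\iota_*$ is the transpose of $\iota^*$, so it is injective by (a). Hence $\iota_*$ identifies $H^{2j}(X,\Q)=\iota^*R^j_\lambda$ with $e_\lambda R^j_\lambda$.
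\end{proof}

\subsection{Fibers over finite fields}
\begin{proof}[Proof of Theorem~\ref{thm:base}]
Smoothness is Lemma~\ref{lem:smooth}. Choose a prime $\ell\nmid q$, and let $S=V^\rig\otimes\Z[1/\ell]$. This scheme is connected, and both $\bar x$ and the vector $x$ of Lemma~\ref{lem:complex} are points of it. Let $\psi\colon G/P\times S\to S$ be the projection.

By smooth and proper base change \cite[VI.4.2]{Mil}, the sheaves $R^j\psi_*\Q_\ell$ and $R^j\varphi_*\Q_\ell$ are lisse on $S$, and their stalks are the cohomology groups of the geometric fibers. The cokernel of the restriction map $R^j\psi_*\Q_\ell\to R^j\varphi_*\Q_\ell$ is lisse. It vanishes at $x$ by Lemma~\ref{lem:complex}(a), so it is zero.

It follows that $X_\lambda(\bar x)$ has the Betti numbers given in Lemma~\ref{lem:complex}(b), and that its geometric cohomology is a Frobenius-equivariant quotient of that of $G/P$. Geometric Frobenius acts on $H^{2j}$ of $G/P$ as the scalar $q^j$. The Grothendieck--Lefschetz trace formula now gives $\#X_\lambda(\bar x)(\Fq)=\Phi_\lambda(q)$.

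The symmetry of $\Phi_\lambda$ is Poincar\'e duality for the complex fiber $X$. If $\Phi_\lambda\neq0$, then $X\ne\varnothing$, so $H^0(X,\Q)$ is a nonzero quotient of $H^0(G/P,\Q)=\Q$. Thus $\Phi_\lambda(0)=1$.
\end{proof}

\section{Summation over types and proof of Theorems~\ref{thm:uniform}, \ref{thm:formula} and \ref{thm:pv}}

\begin{proof}[Proof of Theorem~\ref{thm:pv}]
Let $x\in V_\lo$ be rigid. By Theorems~\ref{thm:fiber} and \ref{thm:base}, the number of $x$-stable tuples of type $\lambda$ is
\begin{equation}\label{eq:count}
 \Phi_\lambda(q)\,q^{E(\lambda)-D(\lambda)}=\Phi_\lambda(q^{-1})\,q^{E(\lambda)}.
\end{equation}
Summing over $\lambda$ gives $Z_x(\bt)=W_{G,V}(q,\bt)$.

For rationality, sort the types by the signs ($+$, $0$ or $-$) of their coordinates and of their pairings with the weights of $\fg$ and of $V$. There are finitely many classes. Each is the set of lattice points in the relative interior of a rational polyhedral cone contained in the nonnegative orthant. On each class, $\Phi_\lambda$ is constant and $E$ agrees with an integral linear form.

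The generating function of the interior lattice points of a pointed rational cone is rational, with one denominator factor for each extreme ray \cite[\S4.5]{Sta}. Here those factors take the form $1-Y^a\bt^w$ with $0\ne w\in\N^I$. So each class contributes a rational function to \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:uniform} and \ref{thm:formula}]
We use the notation of \S\ref{sub:quiver}. After choosing bases, a representation $\Lambda$ over $\lo$ is a vector $x=(x_\gamma)_{\gamma\in Q_1}\in V_\lo$. For $L=gL^0$ we have $gV_\lo=\bigoplus_{i\to j}\Hom(L_i,L_j)$. So the $x$-stable tuples in $L^0$ are the subrepresentations of finite index, and $Z_\Lambda=Z_x$.

By the standard projective resolution of $\Lambda$, the module $\Ext^1_Q(\Lambda,\Lambda)$ is the cokernel of
\begin{equation}\label{eq:ext}
 \bigoplus_i\End(\Lambda_i)\to\bigoplus_{\gamma\colon i\to j}\Hom(\Lambda_i,\Lambda_j),\qquad (\xi_i)\mapsto(\xi_jx_\gamma-x_\gamma\xi_i).
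\end{equation}
This is the map \eqref{eq:tangent}, so the two notions of rigidity agree.

Suppose $\Lambda$ is rigid. Then some maximal minor of \eqref{eq:tangent} is a nonzero polynomial on $V$ with integer coefficients. So there is a rigid complex vector, and its orbit is dense. Its stabilizer is the unit group of its endomorphism algebra. This group is a nonempty Zariski-open subset of a vector space, hence connected. Thus \eqref{eq:hyp} holds, and Theorem~\ref{thm:pv} gives $Z_\Lambda(\bt)=W_{G,V}(q,\bt)$.

Next we identify $W_{G,V}$ with \eqref{eq:main}. For $m,m'\in\N$ we have
\[ \max\{m-m',0\}=\#\{r\ge1: m'<r\le m\}. \]
Applying this to each weight, in terms of the columns $v_r$ of $\lambda$, we obtain
\[
 n_\fg(\lambda)=\sum_r\sum_i(d_i-v_{r,i})\,v_{r,i},\qquad n_V(\lambda)=\sum_r\sum_{i\to j}(d_i-v_{r,i})\,v_{r,j}.
\]
Therefore $Y^{E(\lambda)}\bt^\lambda=\prod_rY^{\langle d-v_r,v_r\rangle}\bt^{v_r}$. A type with $C(\lambda)=C$ is specified by assigning a positive multiplicity to each $v\in C$. Summing the resulting geometric series gives \eqref{eq:main}.

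Let $F_r$ be spanned by the basis vectors indexed by the $(i,a)$ with $\lambda_{i,a}<r$. It has dimension vector $d-v_r$. The group $P_\lambda$ is the stabilizer of the flag $(F_r)$, and $U_\lambda$ consists of the representations preserving this flag. Hence $X_\lambda(\bar x)$ is the variety of flags of subrepresentations described in Theorem~\ref{thm:formula}. By Theorem~\ref{thm:base}, it has $\Phi_C(q)$ points.

If $\Phi_\lambda\ne0$, then $X_\lambda(\bar x)$ has a rational point. By Theorem~\ref{thm:fiber}, $q^{E(\lambda)-D(\lambda)}$ is then an integer, so $E(\lambda)\ge D(\lambda)$. Thus the left-hand side of \eqref{eq:count} is given by a polynomial with nonnegative coefficients. Each coefficient of $Z_\Lambda$ is a finite sum of such terms.

Finally, let $\Lambda$ be rigid over a number ring $\cO$. The cokernel of \eqref{eq:ext} commutes with base change, so every completion of $\Lambda$ is rigid. The Euler product in Theorem~\ref{thm:uniform} follows from the Chinese remainder theorem.
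\end{proof}

\begin{remark}
If $\Lambda$ is rigid only over the fraction field of $\cO$, then $\Ext^1_Q(\Lambda,\Lambda)$ is finite, and \eqref{eq:main} gives the Euler factors at all primes outside its support. Exceptions do occur. For the representation $\Z\xrightarrow{\,p\,}\Z$ of $1\to2$, the monomial $t_2$ appears in the factor at $p$ and in no other.
\end{remark}

\begin{example}
Let $Q$ be the Kronecker quiver $1\rightrightarrows2$, and let $\Lambda$ consist of the two coordinate inclusions $\Z\to\Z^2$. Then $\mathcal S=\{(1,0),(1,1),(1,2)\}$. For $C\subseteq\mathcal S$, we have $\Phi_C=1+Y$ if $(1,1)\in C$, and $\Phi_C=1$ otherwise. Hence
\[ W_{Q,(1,2)}=\frac{1+t_1t_2}{(1-t_1)(1-Yt_1t_2)(1-t_1t_2^2)}. \]
\end{example}

\begin{example}\label{ex:delpezzo}
Let $Q$ be the star with four arrows leaving the center. Let $\Lambda$ consist of the quotient maps from $\Z^3$ by the four lines spanned by $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$, so that $d=(3;2,2,2,2)$. Over every field the only endomorphisms are the scalars. Since $\langle d,d\rangle=1$, it follows that $\Lambda$ is rigid over $\Z$.

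The subrepresentations of dimension $(1;1,1,1,1)$ form the blow-up of $\mathbb P^2$ at four points. So $\Phi_C=1+5Y+Y^2$ for $C=\{(2;1,1,1,1)\}$. This is not a product of Gaussian binomial coefficients, and the surface is not a tower of Grassmannian bundles.
\end{example}

\section{Asymptotics and proof of Corollaries~\ref{cor:growth} and \ref{cor:top}}

Write $a_v=\langle d-v,v\rangle$. By the description of $\Phi_C(q)$ as a number of flags, only chains contained in $\mathcal S$ contribute to \eqref{eq:main}. For $v\in\mathcal S$ we have $a_v\ge0$, because $a_v$ is the dimension of a nonempty quiver Grassmannian by Lemma~\ref{lem:smooth}.

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
We have $d\in\mathcal S$, so $\alpha>0$. Set every $s_i$ equal to $s$, and put $T_v=q^{a_v-|v|s}$. On the half-plane $\operatorname{Re}s>\alpha-1/(4|d|)$ we have $|T_v|\le q^{-3/4}$ for all $v\in\mathcal S$.

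By \eqref{eq:main}, the product of the Euler factor with $\prod_{v\in\mathcal S}(1-T_v)$ is a fixed polynomial in $q^{-1}$ and the $T_v$. Its part of degree at most one in the $T_v$ is
\[ 1+\sum_{v\in\mathcal S}\bigl(\Phi_{\{v\}}(q^{-1})-1\bigr)T_v. \]
Since $\Phi_{\{v\}}(0)=1$, the whole polynomial is $1+O(q^{-3/2})$, uniformly on the half-plane. Therefore
\[ \zeta_\Lambda(s)=h(s)\prod_{v\in\mathcal S}\zeta_\cO(|v|s-a_v), \]
where $\zeta_\cO$ is the Dedekind zeta function and $h$ is an Euler product converging absolutely on the half-plane.

Each factor of $h$ is positive at $\alpha$, so $h(\alpha)>0$. Thus $\zeta_\Lambda$ is a Dirichlet series with nonnegative coefficients that converges for $\operatorname{Re}s>\alpha$. It extends holomorphically to the line $\operatorname{Re}s=\alpha$, except for a pole of order $b$ at $\alpha$. For such a series, Delange's Tauberian theorem \cite{Dela} gives the stated asymptotic formula.
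\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
A chain has at most $|d|$ elements. For generic $s$, the factor of \eqref{eq:main} indexed by $v$, multiplied by $1-Y^{-1}$, tends to $1/(|v|s-a_v)$ as $Y\to1$. Hence
\[
 Z^{\mathrm{top}}(s)=\sum_{\#C=|d|}\frac{\Phi_C(1)}{\prod_{v\in C}(|v|s-a_v)},\qquad
 Z^{\mathrm{red}}(t)=\sum_C\Phi_C(1)\prod_{v\in C}\frac{t^{|v|}}{1-t^{|v|}}.
\]
Along a chain with $|d|$ elements, $|v|$ takes the values $1,\dots,|d|$. This gives both limits.

It remains to prove positivity, which also gives the degree. The orbit of $\Lambda\otimes_\cO\C$ is dense, so its closure contains $0$. By the Hilbert--Mumford criterion, $\Lambda\otimes_\cO\C$ has a filtration by subrepresentations such that all arrows act as zero on the successive quotients. Refine it to a filtration with one-dimensional quotients. The corresponding chain $C$ has $|d|$ elements, and $\Phi_C\ne0$ by Lemma~\ref{lem:complex}(b). All the $\Phi_C$ have nonnegative coefficients, so the sum is positive.
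\end{proof}

\section{Nilpotent groups of class two and proof of Theorem~\ref{thm:groups}}

Take $G=\GL_n\times\GL_m$ and $V=\Hom(\bigwedge^2\Z^n,\Z^m)$. The following reduction is standard; compare \cite{GSS}. We include the proof to show that it holds at every prime.

\begin{lemma}\label{lem:subgroups}
For every prime $p$, we have $\zeta_{\Gamma,p}(s)=Z_\beta(p^{-s},p^{n-s})$, where $\beta$ is viewed in $V_{\Z_p}$.
\end{lemma}

\begin{proof}
To a subgroup $H$ of finite index, attach its image $A\subseteq\Z^n$ and the intersection $B=H\cap\Z^m$. Then $|\Gamma:H|=|\Z^n:A|\,|\Z^m:B|$, and taking commutators in $H$ shows that $\beta(\bigwedge^2A)\subseteq B$.

Conversely, fix a pair $(A,B)$ of finite-index subgroups satisfying this condition. Let $\Gamma_A$ be the preimage of $A$ in $\Gamma$. Then $\Gamma_A/B$ is abelian, and it is isomorphic to $A\oplus\Z^m/B$ because $A$ is free. The subgroups $H$ that give $(A,B)$ correspond to the complements of $\Z^m/B$ in this group. Their number is $|\Hom(A,\Z^m/B)|=|\Z^m:B|^n$.

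Finally, the pairs of $p$-power index with $\beta(\bigwedge^2A)\subseteq B$ correspond under completion to the $\beta$-stable pairs of sublattices over $\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The hypothesis gives \eqref{eq:hyp}. It also says that the cokernel of \eqref{eq:tangent} for $x=\beta$ over $\Z$ is finite. For every $p$ not dividing its order, $\beta$ is rigid over $\Z_p$. For these primes, Theorem~\ref{thm:pv} and Lemma~\ref{lem:subgroups} give
\[ \zeta_{\Gamma,p}(s)=W_{G,V}(p,p^{-s},p^{n-s}). \]

Now consider the surface group. Here $n=2g$. Let $u_1,w_1,\dots,u_g,w_g$ be the basis of $\Z^n$ given by the standard generators, and put $\omega=\sum_iu_i\wedge w_i$. The group $\Gamma$ is the quotient of the free class-two nilpotent group by the central element $\omega$. So $\beta$ is the quotient map $\bigwedge^2\Z^n\to\bigwedge^2\Z^n/\Z\omega\simeq\Z^m$.

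We claim that $\beta$ is rigid over $\Z$. The image of $\Mat_m(\Z)$ under \eqref{eq:tangent} consists of all maps that kill $\omega$. Since $\omega$ is primitive, evaluation at $\omega$ identifies the quotient of $V$ by this image with $\Z^m$. An element $\xi\in\Mat_n(\Z)$ maps to $-\beta(\xi\cdot\omega)$ in this quotient. So it suffices to show that $\Mat_n(\Z)\cdot\omega=\bigwedge^2\Z^n$.

Let $y\in\Z^n$. If $\xi$ sends $w_i$ to $y$ and kills the other basis vectors, then $\xi\cdot\omega=u_i\wedge y$. If instead it sends $u_i$ to $y$, then $\xi\cdot\omega=y\wedge w_i$. These elements span $\bigwedge^2\Z^n$, which proves the claim. In particular the orbit of $\beta$ is dense, and no prime is excluded.

A pair $(h_1,h_2)\in G(\C)$ fixes $\beta$ exactly when $h_1$ preserves the line $\C\omega$ and $h_2$ is the induced map on the quotient. So the stabilizer is isomorphic to $\mathrm{GSp}_{2g}(\C)$, which is connected.
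\end{proof}

\section{Further discussions and open questions}

\subsection{The connectedness hypothesis}
It cannot be dropped from Theorem~\ref{thm:pv}. Let $\GL_2\times\GL_1$ act on quadratic maps $\Z^2\to\Z$. In odd residue characteristic, every form with nondegenerate reduction is rigid, but the generic stabilizer has two components. The coefficient of $t_1t_2$ in $Z_x$ is the number of zeros of $\bar x$ in $\mathbb P^1(\Fq)$. This is $2$ for split forms and $0$ for the others.

\subsection{Representations that are not rigid}
Theorem~\ref{thm:fiber} requires only transversality. There are finitely many pairs $(P_\lambda,U_\lambda)$, and the maps $\varphi$ are proper. By generic smoothness in characteristic zero, they are all smooth over some nonempty open subscheme of $V$. The points of this subscheme over finite fields are transverse.

So a sufficiently general integral representation of any rank vector satisfies \eqref{eq:main} at almost all primes, with $\Phi_C(q^{-1})$ replaced by $q^{-D(\lambda)}\#X_\lambda(\bar x)(\Fq)$. These point counts need not be polynomial. For the quiver with three parallel arrows and $d=(3,3)$, the subrepresentations of dimension $(1,2)$ form a smooth plane cubic. Our argument says nothing about representations that are not transverse.

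\begin{question}
Does every integral representation of a Dynkin quiver have uniform Euler factors at almost all primes?
\end{question}

\subsection{Positivity}
For the forest representations of \cite{LMV}, the polynomials $\Phi_C$ are products of Gaussian binomial coefficients, and the reduced zeta function is the Hilbert series of a Cohen--Macaulay algebra \cite[\S1.4]{LMV}. Example~\ref{ex:delpezzo} shows that the first property does not extend to all rigid representations. We do not know whether the second does.

\begin{thebibliography}{AHMMS}

\bibitem[AHMMS]{AHMMS} T.~Abe, T.~Horiguchi, M.~Masuda, S.~Murai and T.~Sato, \emph{Hessenberg varieties and hyperplane arrangements}, J. Reine Angew. Math. \textbf{764} (2020).

\bibitem[BC]{BC} P.~Brosnan and T.~Y.~Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. \textbf{329} (2018).

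\bibitem[CEFR]{CEFR} G.~Cerulli Irelli, F.~Esposito, H.~Franzen and M.~Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. \textbf{379} (2021).

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Rigid integral representations of quivers}, in: Representation theory of algebras (Cocoyoc, 1994), CMS Conf. Proc. \textbf{18}, 1996.

\bibitem[DLP]{DLP} C.~De Concini, G.~Lusztig and C.~Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem[Del54]{Dela} H.~Delange, \emph{G\'en\'eralisation du th\'eor\`eme de Ikehara}, Ann. Sci. \'Ecole Norm. Sup. \textbf{71} (1954).

\bibitem[Del71]{Del} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[dS]{dS} M.~du Sautoy, \emph{A nilpotent group and its elliptic curve: non-uniformity of local zeta functions of groups}, Israel J. Math. \textbf{126} (2001).

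\bibitem[dSG]{dSG} M.~du Sautoy and F.~Grunewald, \emph{Analytic properties of zeta functions and subgroup growth}, Ann. of Math. \textbf{152} (2000).

\bibitem[Ev]{Ev} A.~Evseev, \emph{Reduced zeta functions of Lie algebras}, J. Reine Angew. Math. \textbf{633} (2009).

\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices II: change of symmetrizer}, Int. Math. Res. Not. (2018).

\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory \textbf{10} (2006).

\bibitem[GSS]{GSS} F.~J.~Grunewald, D.~Segal and G.~C.~Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988).

\bibitem[HJO]{HJO} Y.~Huang, R.~Jiang and A.~Oblomkov, \emph{Quot scheme of points on torus knot singularities}, arXiv:2608.16086.

\bibitem[LMV]{LMV} S.~Lee, J.~Maglione and C.~Voll, \emph{Strong uniformity of integral representation zeta functions of forest quivers}, arXiv:2612.05568.

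\bibitem[LV]{LV} S.~Lee and C.~Voll, \emph{Zeta functions of integral nilpotent quiver representations}, Int. Math. Res. Not. (2023).

\bibitem[Mak]{Mak} R.~Maksimau, \emph{Flag versions of quiver Grassmannians for Dynkin quivers have no odd cohomology over $\Z$}, preprint, 2019.

\bibitem[Mil]{Mil} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Nak]{Nak} H.~Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. \textbf{51} (2011).

\bibitem[Qin]{Qin} F.~Qin, \emph{Quantum cluster variables via Serre polynomials}, J. Reine Angew. Math. \textbf{668} (2012).

\bibitem[Ros]{Ros} T.~Rossmann, \emph{Computing topological zeta functions of groups, algebras, and modules, I}, Proc. Lond. Math. Soc. \textbf{110} (2015).

\bibitem[SK]{SK} M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977).

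\bibitem[SVV]{SVV} V.~Siconolfi, M.~Vantomme and C.~Voll, \emph{Subgroup growth in free class-2-nilpotent groups}, preprint, 2024.

\bibitem[Sta]{Sta} R.~P.~Stanley, \emph{Enumerative combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\end{thebibliography}
\end{document}
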